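\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Concentration sets and local uniqueness]{Concentration sets and local uniqueness of bubbling solutions for critical poly-harmonic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
(-\Delta)^m u=K(y)u^{\frac{N+2m}{N-2m}},\quad u>0\quad\text{in }\R^N,
\]
where $N>2m$, and $K$ is positive, periodic in $k\le N$ variables, and has a critical point of flatness order $\beta>N-2m$ satisfying a sign condition. We give a necessary and sufficient condition on $S\subset\Z^k$ for a solution to concentrate on $LS$, with one bubble at each point, when $L$ is large. The heights of the bubbles need not be comparable. If $k<\frac{N-2m}2$, every set with at least two points qualifies. For $\beta\le N+1$ the solution is locally unique in a Morrey norm and inherits the periods of $LS$. For every $\beta>N+1$ we construct counterexamples to local uniqueness.
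\end{abstract}
\maketitle

\section{Introduction}

This paper concerns classical solutions of
\[
(-\Delta)^m u=K(y)u^p,\quad u>0\quad\text{in }\R^N,\qquad p=\frac{N+2m}{N-2m},\tag{$P$}
\]
where $m\ge1$ is an integer, $N>2m$, and $K$ is periodic in $k$ variables. Put $\gamma=\frac{N-2m}2$, and let $Gf=c_0|\cdot|^{-2\gamma}*f$ be the inverse of $(-\Delta)^m$. The bubbles
\[
U_{x,\la}(y)=c_1\Bigl(\frac{\la}{\la^2+|y-x|^2}\Bigr)^\gamma
\]
are normalized by $U=G(U^p)$. Thus $\int U_{x,\la}^p=c_2\la^\gamma$ with $c_2=c_1/c_0$.

For $m=1$ and periodic $K$, solutions with finitely many bubbles go back to Li \cite{L}. Li, Wei and Xu \cite{LWX} placed infinitely many bubbles on $L\Z^k$, or on an orthant of it, when $k<\gamma$ and $K$ has a critical point of flatness order $\beta\in(N-2,N)$. They also showed that such sets cannot be filled with bubbles when $k\ge\gamma$. Deng, Lin and Yan \cite{DLY} proved local uniqueness and periodicity for $k=1$.

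Guo, Peng and Yan \cite{GPY} obtained existence and local uniqueness for all $m$. They assume that $N>2m+2$, $k<\gamma$, $N-2m<\beta<N$, and that the set $S\subset\Z^k$ carrying the bubbles satisfies
\begin{equation}\label{gpy}
\sup_{P\in S}\sum_{P'\in S\setminus\{P\}}|P-P'|^{-\tau}\le C\inf_{P\in S}\sum_{P'\in S\setminus\{P\}}|P-P'|^{-\tau}
\end{equation}
for a certain $\tau\in(k,\gamma)$. This forces every point to have a neighbour within a fixed distance. Their uniqueness holds among solutions whose bubbles have comparable heights and whose remainder is small in a weighted supremum norm. Subsequent papers treat fractional operators \cite{GNNT,LR}, or construct periodic solutions directly in a strip \cite{GY,WZ}. As far as we know, they all keep comparable heights.

We determine exactly which sets $S$ can carry the bubbles, for all $N>2m$, $k\le N$ and $\beta>N-2m$. We then find the exact range of these $\beta$ in which local uniqueness holds. Our assumptions are the following.

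\smallskip
$(K_1)$ $K\in C^1(\R^N)$ is bounded, nonnegative and $1$-periodic in $y_1,\dots,y_k$, where $1\le k\le N$.

$(K_2)$ $K=1+Q+\mathcal R$, where $Q(y)=\sum_{l=1}^N\alpha_l|y_l|^\beta$, all $\alpha_l\neq0$, $\beta>N-2m$, $\mathcal R(0)=0$, and $|\nabla\mathcal R(y)|\le C|y|^{\beta-1+\theta}$ near $0$ for some $\theta>0$.
\smallskip

Set $\bar\beta=\min(\beta,N)$ and $\kappa=\bar\beta/\gamma-1\in(1,p]$, and define
\[
\mu_K=\begin{cases}-\sum_l\alpha_l,&\beta\le N,\\[2pt] \int_{\R^N}(1-K)|y|^{-2N},&\beta>N,\end{cases}
\qquad
F(s)=\begin{cases}s^\kappa,&\beta\ne N,\\ s^p(N+\log_+\frac1s),&\beta=N.\end{cases}
\]
For $\beta<N$, the condition $\mu_K>0$ is the sign condition of \cite{LWX,GPY}. For every $\beta$ it holds if $0$ is a global maximum of $K$. We do not treat the degenerate case $\mu_K=0$.

Throughout, $S\subset\Z^k\times\{0\}$ has at least two points, $L$ is a large integer, and $LS=\{P_j\}$. We call $S$ \emph{$M$-admissible} if there are numbers $s_P>0$ such that
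\begin{equation}\label{adm}
\sum_{P'\in S\setminus\{P\}}\frac{s_{P'}}{|P-P'|^{2\gamma}}\le MF(s_P)\ \ (P\in S),\qquad
G(v^p)\le Mv,\quad\text{where } v=\sum_{P\in S}\frac{s_P}{(1+|y-P|)^{2\gamma}}.
\end{equation}
We call $S$ \emph{admissible} if this holds for some $M$. If $\mu_K>0$ and $S$ is admissible, the balance system
\begin{equation}\label{bal}
F(b_j)=A\sum_{i\ne j}\frac{b_i}{|P_i-P_j|^{2\gamma}},\qquad A=\frac{\gamma c_1c_2}{c_3\mu_K},
\end{equation}
has a least positive solution $(b_j)$; see Lemma~\ref{least}. Here $c_3=c_3(N,m,\beta)>0$ is the constant of Lemma~\ref{Gamma}.

We measure concentration in the scale invariant Morrey norm
\[
\|f\|_\M=\sup_{y\in\R^N,\,R>0}\Bigl(R^{-\gamma}\int_{B_R(y)}|f|^p\Bigr)^{1/p}.
\]
A solution $u$ is \emph{$\delta$-concentrated on $LS$} if there are $x_j\in\R^N$ and $\la_j>0$ with
\begin{equation}\label{conc}
\sup_j\,(|x_j-P_j|+\la_j)\le\delta,\qquad \Bigl\|u-\sum_jU_{x_j,\la_j}\one_{B_1(P_j)}\Bigr\|_\M\le\delta .
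\end{equation}
No relation between the different $\la_j$ is required.

\begin{theorem}\label{T1}
Assume $N>2m$, $(K_1)$, $(K_2)$ and $\mu_K>0$.

{\rm(i)} If $S$ is $M$-admissible and $L\ge L_0(M)$, then $(P)$ has a solution which is $o(1)$-concentrated on $LS$ and satisfies
\begin{equation}\label{asy}
u=(1+o(1))\sum_jU_{x_j,\la_j}\ \text{ in }\R^N,\qquad \la_j^\gamma=(1+o(1))b_j,\qquad x_j=P_j+o(1).
\end{equation}
Here $o(1)\to0$ as $L\to\infty$, uniformly in $y$, $j$ and the $M$-admissible set $S$.

{\rm(ii)} Conversely, let $\inf K>0$. There are $\delta_0,L_0>0$, independent of $S$, such that $S$ is admissible whenever $(P)$ has a solution $\delta_0$-concentrated on $LS$ for some $L\ge L_0$.
\end{theorem}

If $\mu_K<0$, no set carries a $\delta$-concentrated solution for $\delta$ small and $L$ large; see Lemma~\ref{fine}.

\begin{theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1}, let $\beta\le N+1$. For every $M$ there are $\delta_0,L_0>0$ such that, if $S$ is $M$-admissible and $L\ge L_0$, then $(P)$ has exactly one solution $u_{S,L}$ which is $\delta_0$-concentrated on $LS$.
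\end{theorem}

This uniqueness class contains that of \cite{GPY}. Indeed, for the solutions considered there, the difference in \eqref{conc} is $o(1)\operatorname{dist}(y,\{x_j\})^{-\gamma}$, and this power of the distance has bounded Morrey norm when $k<\gamma$.

The next proposition makes admissibility concrete.

\begin{proposition}\label{sets}
{\rm(a)} If $\#(S\cap B_R(y))\le C_0R^d$ for all $y$, all $R\ge1$ and some $d<\gamma$, then $S$ is admissible with $M=M(C_0,d)$.

{\rm(b)} Suppose that every point of $S$ has a neighbour within a fixed distance. Then $S$ is admissible if and only if, for $s_P\equiv1$, the function $v$ is finite and $G(v^p)\le Cv$. In particular, $\Z^k$ is admissible if and only if $k<\gamma$.

{\rm(c)} Let $\beta\ne N$ and $d_*=\gamma+\gamma/\kappa$. Every admissible set satisfies $\#(S\cap B_R)\le CR^{d_*}$ for $R\ge1$. If $k=N$, this growth is attained by an admissible set.
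\end{proposition}

By (a), sparse infinite sets are admissible also when $N=2m+1$ or $2m+2$, although no lattice is. By (c), the optimal growth exponent of a concentration set is strictly larger than the threshold $\gamma$ for lattices. Part (a) also removes \eqref{gpy} altogether.

\begin{theorem}\label{T3}
Let $k<\gamma$. Then Theorems~\ref{T1}{\rm(i)} and~\ref{T2} hold for every $S\subset\Z^k$ with at least two points, with $\delta_0$ and $L_0$ independent of $S$. If $\beta\le N+1$ and $z\in\Z^k$, then $Lz$ is a period of $u_{S,L}$ if and only if $S+z=S$.
\end{theorem}

The bound $\beta\le N+1$ is sharp.

\begin{theorem}\label{T4}
Let $N>2m$ and $\beta>N+1$. There is a positive $K$ satisfying $(K_1)$ with $k=N$, $(K_2)$ and $\mu_K>0$ such that, for every admissible $S$ and all large $L$, at least $2^{\#S}$ solutions have the properties in Theorem~\ref{T1}{\rm(i)}. If $S=\Z^{k'}$ with $1\le k'<\gamma$, some of them are not $L$-periodic in any variable.
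\end{theorem}

The use of local Pohozaev identities for uniqueness, and the comparison of largest ratios in \eqref{bal}, come from \cite{DLY,GPY}. We apply such identities to the integral equation, in the spirit of \cite{JLX}, and we use the reduced function $\Gamma$ of \cite{AAP}. The inequality $G(v^p)\le Mv$ is the solvability criterion for superlinear equations with a source term \cite{KV}; its capacitary form is in \cite{AP}. Our treatment of \eqref{bal} draws on the theory of quasi-metric kernels \cite{FNV,V}.

The main difficulty is that the ratios $\la_i/\la_j$ may be unbounded. Every error at $P_j$ must therefore be compared with the field which the other bubbles create at that point. We do this with a kernel truncated at the local spacing of $LS$.

Section~2 contains the construction. Section~3 analyses arbitrary concentrated solutions and completes the proofs of the theorems. Potential estimates, the expansion of $\Gamma$, and the study of \eqref{adm} and \eqref{bal} are in Appendices A, B and C.

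\section{Existence of solutions on admissible sets}

Asymptotic statements refer to an arbitrary sequence of data along which $L\to\infty$, with $M$ fixed. The set $S$ and the index $j$ may vary along the sequence, so all estimates are uniform in them. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. When working near one point $P_j$, we translate it to the origin.

Put $a=\la^\gamma$ and $\ep=\ep(\la)=aF(a)$. For small $\la$ we have $\la^\beta+\la^N\le C\ep$. There is $\kappa_0>1$ such that
\begin{equation}\label{F}
\tau^{\kappa_0}F(s)\le F(\tau s)\le\tau^pF(s)\qquad(\tau\ge1,\ s>0).
\end{equation}
Let $r(y)$ be the distance from $y$ to the second nearest point of $LS$. This function is $1$-Lipschitz and $r\ge L/2$. Put $r_j=r(P_j)$. The balls $D_j=B_{r_j/2}(P_j)$ are disjoint. Define
\[
d(y,z)=|y-z|+r(y)+r(z),\qquad g=d^{-2\gamma},\qquad g\nu(y)=\int g(y,z)\,d\nu(z).
\]
Then
\begin{equation}\label{g}
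g(y',z)\asymp g(y,z)\ \text{ if }|y'-y|\le \tfrac12r(y),\qquad
g(y,z)\asymp|y-z|^{-2\gamma}\ \text{ if }|y-z|\ge\tfrac12r(y).
\end{equation}
For admissible $S$ we use the weights
\[
H_0=\sum_jb_j\,g(\cdot,P_j),\qquad V=\sum_jb_j(1+|\cdot-P_j|)^{-2\gamma}.
\]

\subsection{Pohozaev type identities for one bubble}
For $U=U_{x,\la}$ put $\|\phi\|_U=\sup|\phi|/U$, $d\varsigma=U^{p+1}dy$ and $\ell=|x|+\la$. Let $\mathcal Z$ be the span of $Z_0=\la\partial_\la U$ and $Z_l=\la\partial_{x_l}U$, $1\le l\le N$. Set
\[
X^\perp=\Bigl\{\phi:\ \|\phi\|_U<\infty,\ \int U^{p-1}Z_l\phi=0\text{ for }0\le l\le N\Bigr\},\qquad \mathcal L\phi=\phi-pG(U^{p-1}\phi).
\]
Let $\Pi$ be the projection onto $X^\perp$ along $\mathcal Z$, and let $\Gamma(x,\la)=\frac1{p+1}\int KU_{x,\la}^{p+1}$.

Write $T_0=\gamma+(y-x)\cdot\nabla$ and $T_l=\partial_l$. If $f$ is bounded with compact support, symmetrizing the double integral gives
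\begin{equation}\label{sym}
\int f\,T_l(Gf)=0,\qquad 0\le l\le N.
\end{equation}
For $\K\in C_c^1$ and $C^1$ functions $u>0$ and $h$, define $\PP_l=\int\K u^p\,T_l(h-u)$. Since $\gamma(p+1)=N$, integration by parts gives
\begin{equation}\label{poh}
\PP_0=\int\frac{(y-x)\cdot\nabla\K}{p+1}u^{p+1}+\int\K u^pT_0h,\qquad
\PP_l=\int\frac{\partial_l\K}{p+1}u^{p+1}+\int\K u^p\partial_lh\quad(l\ge1).
\end{equation}
By \eqref{sym}, all $\PP_l$ vanish if $u=G(\K u^p)+h$.

Fix a smooth $\chi$ with $\one_{B_1}\le\chi\le\one_{B_2}$. We shall use cut-off radii satisfying
\begin{equation}\label{rho}
\rho\to\infty,\qquad \rho+\sup_{B_{2\rho}}|\nabla K|\le C\la^{-\sigma}.
\end{equation}
Such radii exist whenever $\la\to0$. The number $\sigma=\sigma(N,m,\beta)>0$ is fixed so small that \eqref{rho} and $\la|x|^{\beta-1}\le C\ep$ imply
\begin{equation}\label{sig}
|x|+\la^{1/2}+\rho^{2\gamma}F(a)/a\le C\la^{3\sigma}.
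\end{equation}
Let $\K=\chi(\cdot/\rho)K$, and let $\Gamma^\K$ be $\Gamma$ with $\K$ in place of $K$. Under the same conditions, direct integration gives
\begin{gather}
(\la\partial_\la)^i\nabla_x^n(\Gamma-\Gamma^\K)=O(\la^N\rho^{-N-n}),\label{cut}\\
\int(\la+|y-x|)|\nabla\K|\,d\varsigma\le C\la^{-\sigma}\ep,\qquad
\int|\nabla\K|\,d\varsigma\le C\la^{-\sigma}(\ell^{\beta-1}+\la^N).\label{abs}
\end{gather}

\begin{lemma}\label{loc}
Let $\la\to0$ and $\la|x|^{\beta-1}\le C\ep$, and let $\rho$ satisfy \eqref{rho}. Suppose that $u=U+\phi+h$ in $B_{2\rho}$, where $\phi\in X^\perp$, $\|\phi\|_U\to0$ and $Z:=U+\phi-G(\K u^p)\in\mathcal Z$. Suppose also that, for a number $0\le t\le CF(a)$,
\begin{equation}\label{h}
|h-t|+\rho|\nabla h|=o(F(a))\quad\text{in }B_{2\rho}.
\end{equation}
Then $\|\phi\|_U+\|h\one_{B_{2\rho}}\|_U\le C\la^{3\sigma}$, and
\begin{align}
\PP_0&=\la\partial_\la\Gamma+\gamma c_2at+o(\ep),\label{P0}\\
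\PP_l&=\partial_{x_l}\Gamma+O\bigl(\la^\sigma(\ell^{\beta-1}+\la^N)+\ep/\rho\bigr)=\partial_{x_l}\Gamma+o(\ep/\la)\qquad(l\ge1).\label{Pl}
\end{align}
Moreover, $Z=0$ if $\PP_0=\dots=\PP_N=0$.
\end{lemma}

\begin{proof}
The bound on $h$ follows from \eqref{sig}. We have $\mathcal L\phi=\Pi G(\K u^p-U^p-pU^{p-1}\phi)$, and the function in parentheses is bounded by
\[
CU^p\bigl(|\K-1|+\la^{3\sigma}+o(1)\|\phi\|_U\bigr).
\]
Since $|\K-1|\le C\min(1,|y|)$, we have $\|\K-1\|_{L^N(\varsigma)}\le C\la^{3\sigma}$. Lemma~\ref{sphere} now gives the bound on $\phi$. Hence $u=(1+O(\la^{3\sigma}))U$ in $B_{2\rho}$ and $\int\K u^p=(c_2+o(1))a$.

With $U$ in place of $u$, the first integrals in \eqref{poh} equal $\la\partial_\la\Gamma^\K$ and $\partial_{x_l}\Gamma^\K$. So \eqref{cut}--\eqref{h} give \eqref{P0} and \eqref{Pl}.

Finally, \eqref{sym} gives $\PP_l=-\int\K u^pT_lZ$. The matrix taking the coefficients of $Z$ to $(\PP_0,\la\PP_1,\dots,\la\PP_N)$ tends to $-p(\int U^{p-1}Z_lZ_n)_{l,n}$, which is invertible.
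\end{proof}

\subsection{The reduction}
Let $S$ be finite and $M$-admissible. Put $\bar\la_j=b_j^{1/\gamma}$, which tends to $0$ by Lemma~\ref{weights}. Choose $\rho_j$ satisfying \eqref{rho} with $\la=\bar\la_j$. By \eqref{sig} and \eqref{two}, $\rho_j=o(r_j)$. Put $\chi_j=\chi((\cdot-P_j)/\rho_j)$ and $\chi_\infty=1-\sum_j\chi_j$. Consider parameters with
\begin{equation}\label{par}
\tfrac12b_j\le a_j=\la_j^\gamma\le2b_j,\qquad \la_j|x_j-P_j|^{\beta-1}\le C\ep(\la_j).
\end{equation}
A subscript $j$ marks the objects attached to $U_j=U_{x_j,\la_j}$, and $W=\sum_jU_j$.

\begin{proposition}\label{red}
For large $L$ there are $\phi_j\in X_j^\perp$ and $\psi$, depending continuously on the parameters, with $\max_j\|\phi_j\|_{U_j}+\|\psi/V\|_\infty\to0$, such that $u=W+\sum_j\phi_j+\psi$ satisfies
\[
U_j+\phi_j-G(\chi_jKu^p)\in\mathcal Z_j,\qquad \psi=G(\chi_\infty Ku^p).
\]
Lemma~\ref{loc} applies at each $P_j$, with $t=c_1\sum_{i\ne j}a_i|P_i-P_j|^{-2\gamma}$.
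\end{proposition}

\begin{proof}
Work in the ball of small fixed radius $\eta_0$ for the norm in the statement. There $|u-W|\le C\eta_0W$, because $V\le CW$. Consider the map with components
\[
\mathcal L_j^{-1}\Pi_jG\bigl(\chi_jKu^p-U_j^p-pU_j^{p-1}\phi_j\bigr),\qquad G(\chi_\infty Ku^p).
\]
By Lemma~\ref{outer}, the last component has size and Lipschitz constant $o(1)$.

On the support of $\chi_j$ we have $W-U_j\le CV\le Cb_j(1+|y-P_j|)^{-2\gamma}$, by \eqref{bal} and \eqref{sig}. Thus $f_j=|\chi_jK-1|+\chi_jV/U_j$ is bounded and tends to $0$ in $L^N(\varsigma_j)$. The argument of $G$ in the $j$-th component is $O(f_jU_j^p)$ at the centre of the ball. Its derivative in a direction of norm one is $O((f_j+\eta_0)U_j^p)$. By Lemma~\ref{sphere}, the map has size $o(1)$ at the centre and Lipschitz constant $C\eta_0+o(1)$. The contraction principle with parameters gives $\phi_j$ and $\psi$.

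At $P_j$ we have $h=\sum_{i\ne j}(U_i+\phi_i)+\psi$. In $B_{2\rho_j}(P_j)$ the sum equals $(1+o(1))t$. Each of its terms is $G(\chi_iKu^p)$ plus an element of $\mathcal Z_i$ with bounded coefficients, so its gradient there is $O(U_i/r_j)$. Together with Lemma~\ref{outer}, this proves \eqref{h}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}(i)}\label{exist}
First let $S$ be finite. Define $\zeta_j$ by $\bar\la_j\zeta_j^{\beta-1}=\eta\,\ep(\bar\la_j)$, where $\eta>0$ is small and fixed. Let the parameters range over the box
\[
\tfrac12b_j\le a_j\le2b_j,\qquad |(x_j-P_j)_l|\le\zeta_j\quad(1\le l\le N).
\]
Let $\PP_{j,l}$ be the quantities \eqref{poh} at $P_j$. They are continuous on the box. By \eqref{Pl} and Lemma~\ref{Gamma}(d), $\PP_{j,l}$ has opposite signs on the two faces $(x_j-P_j)_l=\pm\zeta_j$. By \eqref{P0} and Lemma~\ref{Gamma}(a),
\[
\frac{\PP_{j,0}}{c_3\mu_Ka_j}=A\sum_{i\ne j}\frac{a_i}{|P_i-P_j|^{2\gamma}}-F(a_j)+\vartheta_jF(b_j),
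\]
where $\sup_j|\vartheta_j|$ is as small as we wish if $\eta$ is small and $L$ is large. By \eqref{bal} and \eqref{F}, this is negative for $a_j=2b_j$ and positive for $a_j=b_j/2$. The Poincar\'e--Miranda theorem gives parameters at which all $\PP_{j,l}$ vanish. Lemma~\ref{loc} then gives $u=G(Ku^p)$, so $u=(1+o(1))W$ solves $(P)$.

If $S$ is infinite, exhaust it by finite sets $S'$. They are $CM$-admissible by Lemma~\ref{KV}. By minimality, the corresponding numbers $b_j^{S'}$ increase with $S'$ and do not exceed $b_j$. For fixed large $L$, the parameters of each bubble therefore stay in a compact set, and the solutions are locally uniformly bounded. A diagonal argument, elliptic estimates and dominated convergence give a solution $u=(1+o(1))W$ with $a_j\le2b_j$ and $x_j=P_j+o(1)$.

In both cases, with $\tilde W=\sum_jU_j\one_{B_1(P_j)}$, we have $|u-\tilde W|\le o(1)\tilde W+CV$. Lemma~\ref{weights} gives $\|\tilde W\|_\M\le C$ and $\|V\|_\M\to0$. So $u$ is $o(1)$-concentrated. The remaining assertion $a_j/b_j\to1$ is part of Proposition~\ref{glob} below. \qed

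\section{Local uniqueness and periodicity}

\subsection{The shape of concentrated solutions}
Let $u$ be a solution satisfying \eqref{conc}, with $\delta\to0$ and $L\to\infty$. At first we assume nothing about $S$ or the sign of $\mu_K$. Put $d\nu=Ku^p\,dy$ and $H=g\nu$. Applying \eqref{conc} to the balls $B_{R\la_j}(x_j)$, we see that $u/U_j\to1$ in $\varsigma_j$-measure and that $\nu(B_1(P_j))\ge ca_j$.

\begin{lemma}\label{point}
We have $u=G(Ku^p)$, $H\le o(1)r^{-\gamma}$, $\|H\|_\M\to0$, and
\begin{equation}\label{up}
u\le C\Bigl(\sum_jU_j\one_{D_j}+H\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $R\ge1$ let $n(R)=\sup_y\sum_{P_j\in B_R(y)}a_j<\infty$. Testing $(P)$ with a cut-off function at scale $R$, and using \eqref{conc}, gives
\[
n(R)\le CR^{-2m}\sup_y\int_{B_{3R}(y)}u\le C\delta R^\gamma+CR^{-2m}n(4R).
\]
Since $n(4R)\le Cn(R)$, we get $n(R)\le C\delta R^\gamma$ for large $R$, and hence for all $R\ge1$. Therefore
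\[
\int_{B_R(y)}u^p\le C\delta R^\gamma\qquad(R\ge1).
\]
It follows that $G\nu$ is finite, and that the averages of $u$ and $G\nu$ over $B_R$ tend to $0$ as $R\to\infty$. By interior estimates, the poly-harmonic function $u-G\nu$ vanishes. The same bound gives $H\le C\delta r^{-\gamma}$ and, since $H\le Cu$, also $\|H\|_\M\to0$.

By \eqref{g}, $W\le\sum_jU_j\one_{D_j}+CH$. Fix $\Lambda\ge1$ and put
\[
\psi=(u-\Lambda(W+H))_+,\qquad f_j=\one_{D_j}\min\bigl(|u-U_j\one_{B_1(P_j)}|,\Lambda U_j\bigr).
\]
Then $\|\psi\|_\M\le\delta$ and $u\le\psi+C\Lambda H+\sum_j(U_j+f_j)\one_{D_j}$. Insert the latter inequality into
\[
u(y)\le CH(y)+c_0\int_{B_{r(y)/2}(y)}|y-z|^{-2\gamma}Ku^p\,dz .
\]
The term $H^p$ contributes at most $C\Lambda^pr^{2m}H^p=o(1)H$. Lemma~\ref{sphere} gives $G(f_j^p)\le o(1)U_j$. Hence
\[
u\le(C_1+o(1))(W+H)+CG(\psi^p),
\]
with $C_1$ independent of $\Lambda$. For $\Lambda=C_1+1$ we obtain $\psi\le CG(\psi^p)$. So $\psi=0$ by Lemma~\ref{van}.
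\end{proof}

Let $t_j=G(\one_{\R^N\setminus D_j}Ku^p)(P_j)$ be the exterior field at $P_j$. Then
\begin{equation}\label{t}
c\sum_{i\ne j}a_i|P_i-P_j|^{-2\gamma}\le t_j\le CH(P_j).
\end{equation}

\begin{lemma}\label{rough}
We have $t_j\le CF(a_j)$ and $\la_j|x_j-P_j|^{\beta-1}\le C\ep(\la_j)$.
\end{lemma}

\begin{proof}
Take $P_j=0$ and drop the index. By \eqref{up} and \eqref{g},
\[
H(0)\le C\bigl(t+ar_j^{-2\gamma}+r_j^{2m}H(0)^p\bigr).
\]
The last term is $o(H(0))$. Hence $u\le C(U+t)$ in $D_j$, and $r_j^{2m}t^{p-1}\to0$.

Let $\K=\chi((\cdot-\bar x)/\rho)K$, where $\la\le\rho=o(r_j)$ and $|\bar x-x|\le\rho/2$. Put $h=G((K-\K)u^p)$. Splitting this integral into the parts outside and inside $D_j$, we find that in $B_{2\rho}(\bar x)$
\begin{equation}\label{hh}
|h-t|+\rho|\nabla h|\le C\frac{1+\rho}{r_j}\,t+Cr_j^{2m}t^p+Ca^p\rho^{-N}=o(t)+Ca^p\rho^{-N}.
\end{equation}

We do not yet know that $t\le a$. So we choose $\bar x=x$ and $\rho^{2\gamma}=a/(a+t)$. Then $u\le CU$ in $B_{2\rho}(x)$, $\la/\rho\to0$, and
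\[
a^{p+1}\rho^{-N}=(\la/\rho)^N=(a(a+t))^{\frac{p+1}2}\le C\la^N+o(at).
\]
Write $\tilde\chi=\chi((\cdot-x)/\rho)$. The identities $\PP_l=0$ become
\begin{equation}\label{r1}
\int\tilde\chi\,\frac{(y-x)\cdot\nabla K}{p+1}u^{p+1}+(\gamma c_2+o(1))at=O(\la^N),\qquad
\la\int\tilde\chi\,\nabla K\,u^{p+1}=o(at+\la^N).
\end{equation}
In $B_2(x)$ we have $|\nabla K|\le C(|x|^{\beta-1}+|y-x|^{\beta-1})$, and $\int_{B_2(x)}|y-x|^\beta d\varsigma\le C\ep$. So the first identity gives $at\le C(\la|x|^{\beta-1}+\ep)$.

Suppose that $\ep=o(\la|x|^{\beta-1})$ along a subsequence. Then $\la=o(|x|)$. Split the second integral in \eqref{r1} at $|y-x|=R\la$, and let $R\to\infty$ after passing to the limit. This shows that its left side is $c\la\nabla Q(x)+o(\la|x|^{\beta-1})$ with $c>0$. Its right side is $o(\la|x|^{\beta-1})$. This contradicts $|\nabla Q(x)|\asymp|x|^{\beta-1}$. Both assertions follow.
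\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
It suffices to show that, along any sequence as above, $S$ is eventually admissible. Take $s_P=a_j$ for $LP=P_j$. By \eqref{t} and Lemma~\ref{rough}, the first inequality in \eqref{adm} holds with $M=CL^{2\gamma}$. Since $\inf K>0$, the function $w=u(L\,\cdot)$ satisfies $G(w^p)\le Cw$. Also $w\ge cL^{-2\gamma}v$. Lemma~\ref{KV} gives the second inequality.
\end{proof}

\begin{lemma}\label{fine}
Let $\rho_j$ satisfy \eqref{rho} with $\la=\la_j$, and define $\chi_j$, $\chi_\infty$ as before. After changing $\la_j$ and $x_j$ by $o(\la_j)$, Lemma~\ref{loc} applies at each $P_j$ with $\phi_j=G(\chi_jKu^p)-U_j$, $Z=0$ and $t=t_j$. Moreover, $\la_j|x_j-P_j|^{\beta-1}=o(\ep(\la_j))$ and
\begin{equation}\label{tb}
\gamma c_2t_j=(c_3\mu_K+o(1))F(a_j).
\end{equation}
In particular $\mu_K\ge0$. If $\beta\le N+1$, then $(x_j-P_j)/\la_j\to\xi^*$, where $\xi^*$ depends only on $K$, $N$ and $m$.
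\end{lemma}

\begin{proof}
By \eqref{t}, Lemma~\ref{rough} and \eqref{two}, $a_jr_j^{-2\gamma}\le CF(a_j)$. So \eqref{sig} gives $\rho_j=o(r_j)$, and \eqref{hh} with $\bar x=P_j$ gives \eqref{h}. The function $\chi_jKu^p/U_j^p$ is bounded and tends to $1$ in $\varsigma_j$-measure. Hence $\|\phi_j\|_{U_j}\to0$ by Lemma~\ref{sphere}. The matrix $(\int U^{p-1}Z_lZ_n)$ is invertible. So the implicit function theorem, in the variable $(y-x_j)/\la_j$, provides a change of parameters after which $\phi_j\in X_j^\perp$.

All $\PP_l$ vanish. Thus \eqref{Pl} and Lemma~\ref{Gamma}(d) give $\la|x|^{\beta-1}=o(\ep)$. Then \eqref{P0} and Lemma~\ref{Gamma}(a) give \eqref{tb}.

If $\beta\le N+1$, then $\ep\le C\la^{\beta-1}$. With $\xi=x/\la$, \eqref{Pl} and Lemma~\ref{Gamma}(b) give
\[
\alpha_l\Psi(\xi_l)+e_l=o\bigl((1+|\xi|)^{\beta-1}\bigr).
\]
Hence $\xi$ is bounded and $\xi_l\to\xi_l^*=\Psi^{-1}(-e_l/\alpha_l)$.
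\end{proof}

\begin{proposition}\label{glob}
If $\mu_K>0$ and $S$ is $M$-admissible, then $u$ satisfies \eqref{asy}.
\end{proposition}

\begin{proof}
By \eqref{t}, Lemma~\ref{rough} and \eqref{F}, a fixed multiple of $(a_j)$ is a supersolution of \eqref{bal}. So $a_j\ge cb_j$. The main point is the reverse inequality.

By \eqref{tb} and \eqref{t}, $F(a_j)\le CH(P_j)$. Let $E_\tau=\{j:a_j>\tau b_j\}$. For $\tau\ge1$ and $j\in E_\tau$, Lemma~\ref{weights} and \eqref{F} give
\[
H_0(P_j)\le CF(b_j)\le C\tau^{-\kappa_0}H(P_j).
\]
Lemma~\ref{dom} then gives $\sum_{j\in E_\tau}b_jg(\cdot,P_j)\le C\tau^{-\kappa_0}H$ in all of $\R^N$. Integrating in $\tau$, we obtain for every $\tau_0\ge1$
\[
\sum_ja_jg(\cdot,P_j)\le\tau_0H_0+C\tau_0^{1-\kappa_0}H.
\]
On the other hand, \eqref{up} and \eqref{g} give $H\le C\sum_ja_jg(\cdot,P_j)+CG(H^p)$. For $\tau_0$ large and fixed, we conclude that
\[
H\le C_2H_0+C_2G(H^p).
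\]
Put $\psi=(H-2C_2H_0)_+$. Since $G(H_0^p)\le o(1)H_0$, we get $\psi\le CG(\psi^p)$. Lemma~\ref{van} shows that $\psi=0$. Thus $H\le CH_0$, whence $F(a_j)\le CF(b_j)$. So $a_j\asymp b_j$ and $u\le CW$.

Now apply Lemma~\ref{outer} to the last term of
\begin{equation}\label{dec}
u=\sum_j(U_j+\phi_j)+G(\chi_\infty Ku^p).
\end{equation}
This gives $u=(1+o(1))W$ and, by \eqref{h},
\begin{equation}\label{tt}
t_j=(1+o(1))\,c_1\sum_{i\ne j}a_i|P_i-P_j|^{-2\gamma}.
\end{equation}
By \eqref{tb}, $(a_j)$ solves \eqref{bal} up to factors $1+o(1)$. If $\tau=\sup_ja_j/b_j\ge1$, then \eqref{F} gives $\tau^{\kappa_0}\le(1+o(1))\tau$, so $\tau\le1+o(1)$. The same argument applies to $\sup_jb_j/a_j$.
\end{proof}

\subsection{Local uniqueness}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u^{(1)},u^{(2)}$ be $\delta$-concentrated on $LS$, with $\delta\to0$ and $L\to\infty$. By Proposition~\ref{glob}, we may apply Lemma~\ref{fine} to both with the same radii $\rho_j$. Write $[f]=f^{(1)}-f^{(2)}$; unmarked quantities refer to $u^{(1)}$. Put $q_j=[\log\la_j]$, $q=\sup_j|q_j|$, and
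\[
\D=q+\sup_j\frac{|[x_j]|}{\la_j}+\sup_{\R^N}\frac{|[u]|}{W}.
\]
Lemma~\ref{fine} and Proposition~\ref{glob} give $\D\to0$. We show that $\D\le o(1)\D$.

\smallskip
\emph{Step 1. The remainders.} Fix $P_j=0$ and put $\omega=(\phi+h\one_{B_{2\rho}})/U$. For both solutions, $\phi=G(\K U^p(1+\omega)^p-U^p)$. Since $|[u^p]|\le C\D u^p$, we have $|[h]|\le C\D h$. Hence
\[
[\omega]=[\phi]/U+O(\la^{3\sigma}\D).
\]
Subtracting the two equations gives $\mathcal L[\phi]=Gf$, where
\[
f=[U^p]\bigl(\K(1+\omega^{(2)})^p-1\bigr)+\K U^p[(1+\omega)^p]-pU^{p-1}[\phi].
\]
Thus $|f|\le CU^p(|\K-1|+\la^{3\sigma})(\D+\|[\phi]\|_U)$. The orthogonality conditions give
\[
\int U^{p-1}Z_l[\phi]=-\int[U^{p-1}Z_l]\phi^{(2)}=O(\la^{3\sigma}\D).
\]
By Lemma~\ref{sphere},
\begin{equation}\label{lip}
\|[\phi]\|_U+\|[\omega]\|_\infty\le C\la^{3\sigma}\D .
\end{equation}

\emph{Step 2. The exterior fields.} By \eqref{lip}, for every $i$,
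\[
\int\chi_iK[u^p]=c_2a_i(\gamma q_i+o(\D)),\qquad \int\chi_iK\,|[u^p]|\le C\D a_i.
\]
At $P_j$ we have $[h]=\sum_{i\ne j}G(\chi_iK[u^p])+G(\chi_\infty K[u^p])$. Since $\rho_i+\rho_j=o(|P_i-P_j|)$, Lemma~\ref{outer} and \eqref{tt} give a number $\bar q_j$ with $|\bar q_j|\le q$ and
\begin{equation}\label{dh}
\bigl|[h]-\gamma\bar q_jt_j\bigr|+\rho_j|\nabla[h]|=o(\D F(a_j))\quad\text{in }B_{2\rho_j}(P_j).
\end{equation}
This number is the average of the $q_i$, $i\neq j$, with weights $a_i|P_i-P_j|^{-2\gamma}$.

\smallskip
\emph{Step 3. The scales.} Subtract the two identities $\PP_0=0$. By \eqref{cut}, \eqref{abs}, \eqref{h}, \eqref{lip} and \eqref{dh},
\[
0=[\la\partial_\la\Gamma]+\gamma^2c_2a_jt_j(q_j+\bar q_j)+o(\D\ep).
\]
Lemma~\ref{Gamma}(a) and the mean value theorem give $[\la\partial_\la\Gamma]=-\bar\beta c_3\mu_K\ep q_j+o(\D\ep)$. Using \eqref{tb}, we obtain
\[
(\bar\beta-\gamma)q_j=\gamma\bar q_j+o(\D).
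\]
Since $\bar\beta>2\gamma$, taking the supremum over $j$ yields $q=o(\D)$.

\smallskip
\emph{Step 4. The centres.} Subtracting the identities $\PP_l=0$ gives in the same way
\[
[\partial_{x_l}\Gamma]=O\bigl(\la^\sigma(\ell^{\beta-1}+\la^N)+\ep/\rho\bigr)\D=o(\la^{\beta-1}\D).
\]
Here we used $\beta\le N+1$ and $\ell\le C\la$. By Lemma~\ref{Gamma}(b) and Step 3, the left side equals $\la^{\beta-2}\alpha_l\Psi'(\xi^*_l)[x_l]+o(\la^{\beta-1}\D)$. Hence $|[x_j]|/\la_j=o(\D)$.

Finally, \eqref{dec}, \eqref{lip} and Lemma~\ref{outer} give $|[u]|\le o(\D)W$. So $\D=0$ eventually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The first assertion follows from Proposition~\ref{sets}(a) with $d=k$. Uniqueness gives $u_{S,L}(\cdot-Lz)=u_{S+z,L}$. Moreover, $u_{S,L}$ determines $S$, since it is large at each $x_j$ and small outside $\bigcup_jB_1(P_j)$.
\end{proof}

\subsection{Non-uniqueness for $\beta>N+1$}

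\begin{proof}[Proof of Theorem \ref{T4}]
Let $\theta>0$ be small. Start with a $\Z^N$-periodic $C^2$ function with values in $[\frac12,1]$, even in each variable, and equal near $0$ to
\[
1-\sum_l|y_l|^\beta+|y|^{\beta-2+\theta}y_2^2 .
\]
Add a small positive multiple of the periodization $\varphi$ of a radial bump supported in the ball of radius $\tau/2$ about $(\tau,0,\dots,0)$. For small $\tau$,
\[
\int\partial_1\varphi\,|y|^{-2N}=2N\int\varphi\,y_1|y|^{-2N-2}>0,
\]
because the bump nearest to $0$ dominates. The resulting $K$ satisfies $(K_1)$, $(K_2)$ and $\mu_K>0$. It is even in $y_2,\dots,y_N$, and $\int\partial_1K\,|y|^{-2N}>0$.

We have $|\nabla^2K|\le C\min(1,|y|^{\beta-2})$. Hence $|\nabla K(x+w)-\nabla K(x)-\nabla K(w)|$ is at most $C|w||x|^{\beta-2}$ for $|w|\le|x|$, and at most $C|x|\min(1,|w|^{\beta-2})$ for $|w|\ge|x|$. With $\Theta$ and $c_4$ as in Appendix B, and $c'=\frac12\min(1,\beta-N-1)$, this gives
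\[
\nabla_x\Gamma=c_4\nabla K(x)+\int\nabla K(\la z)\Theta\,dz+O\bigl(\la|x|^{\beta-2}+\la^N|x|^{c'}\bigr).
\]
By evenness, only the first component of the integral is nonzero. Take $\rho_j=\bar\la_j^{-\sigma}$. For $|x|\le C\la^{N/(\beta-1)}$, \eqref{Pl} becomes
\begin{equation}\label{ce}
\PP_l=c_4\partial_lK(x)+\delta_{l1}(c_5+o(1))\la^N+O(\la^{N+\sigma'}),
\end{equation}
where $c_5>0$, and $\sigma'>0$ does not depend on $\theta$.

Put $\zeta=\bar\la_j^{N/(\beta-1)}$ and $\zeta'=\zeta^{1+\theta/(\beta-2)}$. Fix $\theta$ so small that $\bar\la_j=o(\zeta')$ and $\bar\la_j^{N+\sigma'}=o(\zeta'^{\,\beta-1})$. Choose a sign $\pm$ for each $j$ arbitrarily. In Section~\ref{exist}, replace the cube for $x=x_j-P_j$ by the box
\[
R^{-1}\zeta\le x_1\le R\zeta,\qquad R_1^{-1}\zeta'\le\pm x_2\le R_1\zeta',\qquad |x_l|\le\zeta\quad(l\ge3).
\]
For $R$ large, \eqref{ce} shows that each $\PP_l$ with $l=1$ or $l\ge3$ has opposite signs on the two corresponding faces. In the box, $|x|\asymp\zeta$ and
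\[
\partial_2K(x)=x_2\bigl((2+o(1))|x|^{\beta-2+\theta}-\beta|x_2|^{\beta-2}\bigr).
\]
For $R_1$ large, this has opposite signs, and size at least $c\zeta'^{\,\beta-1}$, on the two $x_2$-faces. So $\PP_2$ has opposite signs there too.

Since $\la|x|^{\beta-1}=o(\ep)$ in the box, the rest of Section~\ref{exist} is unchanged. We obtain a solution with $\pm(x_j-P_j)_2/\la_j\to+\infty$ for the prescribed signs. By \eqref{asy}, the maximum of $u$ over $B_1(P_j)$ is attained within $o(\la_j)$ of $x_j$. Thus $u$ determines the signs. For $S=\Z^{k'}$, a choice with exactly one minus sign gives a solution which is not $L$-periodic in any variable.
\end{proof}

\appendix
\section{Some potential estimates}

\begin{lemma}\label{sphere}
We have $\|G(fU^p)\|_U\le C\|f\|_{L^N(\varsigma)}$. The operator $\mathcal L$ vanishes on $\mathcal Z$ and is an isomorphism of $X^\perp$. The bounds do not depend on $x$ or $\la$.
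\end{lemma}

\begin{proof}
Use stereographic projection in the variable $(y-x)/\la$. Then $\varsigma$ becomes a multiple of surface measure on $\mathbb S^N$, and $f\mapsto G(fU^p)/U$ becomes the integral operator with kernel $c|\zeta-\zeta'|^{-2\gamma}$. Since $2\gamma<N-1$, H\"older's inequality gives the first claim. This operator is compact on $L^\infty$. By the Funk--Hecke formula, its eigenvalue on spherical harmonics of degree $n$ is $\prod_{i=0}^{n-1}\frac{i+\gamma}{i+N-\gamma}$. This equals $1/p$ only for $n=1$, and the functions $Z_l/U$ span the harmonics of degree one. The Fredholm alternative finishes the proof.
\end{proof}

The next lemma is known \cite{KV}. We include a proof to record the dependence on $M$. It applies to $v$ in \eqref{adm}, because $v\asymp G(\sum_Ps_P\one_{B_1(P)})$.

\begin{lemma}\label{KV}
Let $w\ge0$ be locally bounded with $G(w^p)\le Mw$, and let $\pi\ge0$ be a measure with $G\pi\le w$. Then
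\[
\|w\|_\M+\sup_{y,R}R^{-\gamma}\pi(B_R(y))\le CM^{\frac1{p-1}},\qquad G((G\pi)^p)\le CM\,G\pi .
\]
\end{lemma}

\begin{proof}
By homogeneity take $M=1$. The measure $\nu=w^pdy+\pi$ satisfies $(G\nu)^pdy\le2^p\nu$. Thus $R^N(R^{-2\gamma}\nu(B_R))^p\le C\nu(B_R)$ for every ball, which gives the first claim.

For a ball $B$, write $\one_B\pi=f\nu$ with $0\le f\le1$. Let $f^*$ be the centred maximal function of $f$ with respect to $\nu$. Then $G(f\nu)\le f^*G\nu$, so the maximal theorem gives $\int(G(\one_B\pi))^pdy\le C\pi(B)$.

Fix $y$, and put $n(R)=\pi(B_R(y))$ and $T(R)=\int_R^\infty n(s)s^{-2\gamma-1}ds$. Then
\[
\int_{B_R(y)}(G\pi)^p\le Cn(2R)+CR^NT(R)^p.
\]
Multiply by $R^{-2\gamma-1}$ and integrate. The first term gives $CG\pi(y)$. For the second, Hardy's inequality and $n(R)\le CR^\gamma$ give
\[
\int_0^\infty R^{2m-1}T^p\,dR\le C\int_0^\infty R^{2m-1}(nR^{-2\gamma})^p\,dR\le C\int_0^\infty nR^{-2\gamma-1}dR=CG\pi(y).\qedhere
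\]
\end{proof}

\begin{lemma}\label{van}
Let $\psi\ge0$ be locally bounded with $\psi\le C_0G(\psi^p)$. If $\|\psi\|_\M$ is small enough in terms of $C_0$, then $\psi=0$.
\end{lemma}

\begin{proof}
We use the doubling argument of \cite{PQS}. If $\psi\not\equiv0$, there is $y$ with $s=\psi(y)>0$ and $\psi\le2s$ in $B_{s^{-1/\gamma}}(y)$. Otherwise $\psi$ would be unbounded along a Cauchy sequence. Splitting $G(\psi^p)(y)$ at the radius $\eta s^{-1/\gamma}$, with $\eta<1$, gives
\[
s\le CC_0\bigl(\eta^{2m}+\eta^{-\gamma}\|\psi\|_\M^p\bigr)s.
\]
This is impossible if first $\eta$ and then $\|\psi\|_\M$ are small.
\end{proof}

\begin{lemma}\label{weights}
Let $S$ be $M$-admissible. Then $H_0\asymp F(b_j)$ in $D_j$, and
\[
G(H_0^p)\le o(1)H_0,\qquad G(V^p)\le o(1)V,\qquad \|V\|_\M+\sup_{y,\,R\ge1}R^{-\gamma}\sum_{P_j\in B_R(y)}b_j\to0 .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{bal}, \eqref{g} and \eqref{two}. By Lemma~\ref{KV} the $s_P$ are bounded, and by Lemma~\ref{least} we have $b_j\le o(1)s_{P_j/L}$. Lemma~\ref{KV} and a dilation then show that
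\[
V_1=\sum_jb_j(L+|\cdot-P_j|)^{-2\gamma}\quad\text{satisfies}\quad G(V_1^p)\le o(1)V_1.
\]
We have $H_0\le V_1$ everywhere, and $V_1\le CH_0$ outside $\bigcup_jD_j$. So $G(H_0^p)\le o(1)H_0$ outside $\bigcup_jD_j$.

By \eqref{g}, $G(H_0^p)\asymp g(H_0^p\,dy)$, and both this function and $H_0$ are comparable to constants on $\overline{D_j}$. So the inequality extends from $\partial D_j$ to $D_j$.

Finally, $V^p\le C\sum_jb_j^p(1+|\cdot-P_j|)^{-N-2m}+CH_0^p$. This gives $G(V^p)\le o(1)V$, and the last claim follows from Lemma~\ref{KV}.
\end{proof}

\begin{lemma}\label{outer}
Let $S$ be $M$-admissible, let $a_j\asymp b_j$ and $|x_j-P_j|\le1$, and let $\rho_j$ satisfy \eqref{rho}. If $|f|\le\chi_\infty W^p$, then $|Gf|\le o(1)V$ in $\R^N$, and
\[
|Gf|+\rho_j|\nabla Gf|=o(F(b_j))\quad\text{in }B_{2\rho_j}(P_j).
\]
\end{lemma}

\begin{proof}
The first claim holds because $|f|\le CV^p$. For the second, use
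\[
|f|\le C\sum_iU_i^p\one_{D_i\setminus B_{\rho_i}(P_i)}+CH_0^p.
\]
The term $i=j$ contributes $O(b_j^p\rho_j^{-N})$. A term with $i\ne j$ has mass $o(b_i)$ and lies at distance at least $|P_i-P_j|/4$ from the ball. By \eqref{bal}, these terms together contribute $o(F(b_j))$. The last term contributes $o(F(b_j))$ to $|Gf|$ by Lemma~\ref{weights}. It contributes $o(F(b_j)/r_j)$ to $|\nabla Gf|$, since $H_0$ is comparable to a constant in $D_j$.
\end{proof}

\section{Expansion of the reduced energy}

Put $\Theta=U_{0,1}^{p+1}/(p+1)$ and $c_4=\int\Theta$. For $\beta\le N+1$, let $\Psi$ be the odd function with
\[
\Psi'(s)=\beta(\beta-1)\int|s+z_1|^{\beta-2}\Theta(z)\,dz\ge c(1+|s|)^{\beta-2}.
\]

\begin{lemma}\label{Gamma}
Let $\ell=|x|+\la\to0$ and $\xi=x/\la$.

{\rm(a)} There is $c_3>0$ such that, if $\la|x|^{\beta-1}=o(\ep)$, then
\[
\la\partial_\la\Gamma=-c_3\mu_K\ep+o(\ep),\qquad(\la\partial_\la)^2\Gamma=-\bar\beta c_3\mu_K\ep+o(\ep),\qquad\la^2\partial_\la\nabla_x\Gamma=o(\ep).
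\]

{\rm(b)} Let $\beta\le N+1$. There is $e\in\R^N$, with $e=0$ if $\beta<N+1$, such that
\[
\partial_{x_l}\Gamma=\la^{\beta-1}(\alpha_l\Psi(\xi_l)+e_l)+o(\ell^{\beta-1}).
\]
If $\xi$ is bounded, then $\la\partial_\la\nabla_x\Gamma=O(\la^{\beta-1})$ and $\partial_{x_l}\partial_{x_n}\Gamma=\la^{\beta-2}(\alpha_l\Psi'(\xi_l)\delta_{ln}+o(1))$.

{\rm(c)} If $\beta>N+1$, then $\nabla_x\Gamma=c_4\nabla Q(x)+o(|x|^{\beta-1})+O(\la^N)$.

{\rm(d)} If $c\ep\le\la|x_l|^{\beta-1}\le\la|x|^{\beta-1}\le C\ep$, then $\operatorname{sgn}(\alpha_lx_l)\,\la\partial_{x_l}\Gamma\ge c'\ep$ for some $c'>0$.
\end{lemma}

\begin{proof}
We have $\Gamma=J(\Theta)$, where $J(Y)=\int K(x+\la z)Y(z)\,dz$. Moreover,
\[
\la\partial_\la J(Y)=J(-\operatorname{div}(zY)),\qquad \la\partial_{x_l}J(Y)=J(-\partial_lY).
\]
All the differentiated kernels have integral zero, so we may subtract any constant from $K$. We write $w=\la z$.

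(a) Let $Y$ be one of the three kernels, and let $Y_\infty=\lim_{z\to\infty}|z|^{2N}Y(z)$. If $\beta<N$, then $\xi\to0$, and dominated convergence gives $J(Y)=\la^\beta(\int QY+o(1))$.

If $\beta\ge N$, subtract $K(x)$. For fixed $R\ge1$, the region $|w|\le R\ell$ contributes $O(\la\ell^{\beta-1})=o(\ep)$. Outside it, $|K(x+w)-K(x)|\le C\min(1,|w|^\beta)$. For $\beta>N$, dominated convergence therefore gives $J(Y)=-\la^N(\mu_KY_\infty+o(1))$.

For $\beta=N$, the region $|w|\ge1/R$ contributes $O(\la^N)$. In the remaining annulus, $K(x+w)-K(x)=Q(w)+o_R(1)|w|^N$, where $o_R(1)\to0$ as $R\to\infty$. The hypothesis gives $\log\ell/\log\la\to1$. Hence
\[
J(Y)=\la^N|\log\la|\Bigl(Y_\infty\int_{\mathbb S^{N-1}}Q+o(1)\Bigr).
\]
The map $Y\mapsto-\operatorname{div}(zY)$ multiplies $Y_\infty$ by $N$ and, for $\beta<N$, multiplies $\int QY$ by $\beta$. Both quantities vanish for the odd kernel. This proves (a).

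(b) Let $Y=-\partial_l\Theta$ or $Y=\operatorname{div}(z\partial_l\Theta)$. These kernels are odd and $O(|z|^{-2N-1})$, so
\[
J(Y)=\frac12\int\bigl(K(x+w)-K(x-w)\bigr)Y(z)\,dz.
\]
The part coming from $Q$ converges absolutely. It equals $\la^\beta\alpha_l\Psi(\xi_l)$ for the first kernel, and it is $O(\la^\beta)$ for the second if $\xi$ is bounded. For the remainder we have
\[
|\mathcal R(x+w)-\mathcal R(x-w)|\le\begin{cases}C|w|(\ell+|w|)^{\beta-1+\theta},&|w|\le1,\\ C(1+|x||w|^{\beta-1}),&|w|\ge1.\end{cases}
\]
The region $|w|\le\ell$ contributes $O(\la\ell^{\beta-1+\theta})$. If $\beta<N+1$, we may assume that $\beta+\theta<N+1$, and then the region $|w|>\ell$ obeys the same bound. If $\beta=N+1$, its contribution divided by $\la^{N+1}$ tends, by dominated convergence, to a constant depending only on $K$ and $Y$. For the first kernel, this constant is $e_l$.

The kernel $\partial_l\partial_n\Theta$ is $O(|z|^{-2N-2})$. So the last formula in (b) follows directly by dominated convergence.

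(c) Take $Y=-\partial_l\Theta$ and subtract $K(x)$. The region $|w|\ge|x|$ contributes $O(\la^{N+1})$. If $\xi$ is bounded, the region $|w|<|x|$ contributes $O(\la^\beta)$. If $|\xi|\to\infty$, the quotient
\[
\frac{K(x+\la z)-K(x)-\la z\cdot\nabla Q(x)}{\la|x|^{\beta-1}}
\]
is $O(|z|)$ in that region and tends to $0$ pointwise. This gives (c).

Part (d) follows from (b) and (c), because $\la^\beta\le C\ep$ and $\la^{N+1}=o(\ep)$.
\end{proof}

\section{The balance system and admissible sets}

For any positive numbers $a_j$ and any $c>0$,
\begin{equation}\label{two}
F(a_j)\ge c\sum_{i\ne j}a_i|P_i-P_j|^{-2\gamma}\ \text{ for all }j\quad\Longrightarrow\quad F(a_j)\ge ca_jr_j^{-2\gamma}\ \text{ for all }j.
\end{equation}
Indeed, let $P_i$ be nearest to $P_j$. If $a_i\ge a_j$, use the $j$-th inequality. Otherwise use the $i$-th inequality and $F(a_j)\ge F(a_i)$.

\begin{lemma}\label{least}
If $S$ is $M$-admissible, then \eqref{bal} has a positive solution $(b_j)$ lying below every positive supersolution. For large $L$ it satisfies $b_j\le(AML^{-2\gamma})^{1/(p-1)}s_{P_j/L}$.
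\end{lemma}

\begin{proof}
By \eqref{F}, a multiple of $(s_{P_j/L})$ is a supersolution, and for large $L$ the stated multiple is one. Define $s>0$ by $F(s)=As|P_1-P_2|^{-2\gamma}$. Then $(s,s,0,\dots)$ is a subsolution. Since $F(s)/s$ is increasing, it lies below every positive supersolution; to see this, consider the smaller of the first two entries of the supersolution. Monotone iteration from $(s,s,0,\dots)$ gives $(b_j)$.
\end{proof}

The next lemma is a domination principle. The use of a Ptolemy inequality for this purpose is familiar from \cite{FNV,V}.

\begin{lemma}\label{dom}
Let $\nu\ge0$ be a measure and let $\pi=\sum_{j\in E}b_j\delta_{P_j}$. If $g\pi\le g\nu$ at each $P_j$ with $j\in E$, then $g\pi\le4^{2\gamma}g\nu$ in $\R^N$.
\end{lemma}

\begin{proof}
We may assume that $E$ is finite and nonempty. The function $d$ satisfies the triangle inequality, and therefore
\begin{equation}\label{pt}
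d(P,P')d(y,z)\le4\max\{d(P,z)d(P',y),\ d(P',z)d(P,y)\}.
\end{equation}
Indeed, if for instance $d(P,z)$ is the smallest of the four distances on the right, then $d(P,P')\le2d(P',z)$ and $d(y,z)\le2d(P,y)$.

Fix $y$. Minimize $\frac12\int g\tau\,d\tau-g\tau(y)$ over measures $\tau\ge0$ on $\{P_j:j\in E\}$. A minimizer exists because $g>0$. It satisfies $g\tau(P_j)\ge g(y,P_j)$ for $j\in E$, with equality on $\operatorname{supp}\tau$.

Given $z$, choose $P\in\operatorname{supp}\tau$ minimizing $d(P,z)/d(P,y)$. By \eqref{pt}, for $P'\in\operatorname{supp}\tau$,
\[
g(z,P')\le4^{2\gamma}g(P,P')\,g(y,z)/g(y,P).
\]
Integrating in $P'$ gives $g\tau(z)\le4^{2\gamma}g(y,z)$. Consequently
\[
g\pi(y)\le\int g\tau\,d\pi=\int g\pi\,d\tau\le\int g\nu\,d\tau=\int g\tau\,d\nu\le4^{2\gamma}g\nu(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sets}]
(a) Take $s_P=1$ and $d<\tau<\gamma$. The sum $\sum_P(1+|y-P|)^{-\tau}$ is bounded, which gives the first inequality in \eqref{adm}. H\"older's inequality gives
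\[
v^p\le C\sum_P(1+|y-P|)^{-N-(\gamma-\tau)(p-1)}.
\]
Hence $G(v^p)\le Cv$.

(b) If $S$ is admissible, then \eqref{two} with $L=1$ gives $\inf s_P>0$. Lemma~\ref{KV} then lets us replace $s_P$ by $1$. Conversely, suppose that $v$ is finite and $G(v^p)\le Cv$ for $s_P\equiv1$. Lemma~\ref{KV} gives $\#(S\cap B_R(y))\le CR^\gamma$ for $R\ge1$, and this implies the first inequality in \eqref{adm}.

The same bound excludes $\Z^k$ for $k>\gamma$. For $k=\gamma$ we have $v\asymp(1+\operatorname{dist}(y,\R^k))^{-\gamma}$, so $\int_{B_R}v^p\asymp R^\gamma\log R$ for large $R$. This is also excluded by Lemma~\ref{KV}.

(c) Suppose that $B_R$ contains $n\ge2$ points of $S$, and let $s$ be the least of their weights. Then \eqref{adm} gives $s^{\kappa-1}\ge cnR^{-2\gamma}$, and Lemma~\ref{KV} gives $ns\le CR^\gamma$. Hence $n^\kappa\le CR^{\gamma(\kappa+1)}$, which is the upper bound.

For the example, let $\varrho_n=\lceil2^{n(1-d_*/N)}\rceil$, take $n_0$ large, and put
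\[
S=\bigcup_{n\ge n_0}\{P\in\varrho_n\Z^N:\ 2^n\le|P|\le\tfrac32\,2^n\},\qquad s_P=|P|^{-\gamma/\kappa}.
\]
Then $\#(S\cap B_R)\asymp R^{d_*}$ for large $R$, and $v\ge c(1+|y|)^{-\gamma}$. The balls $B^P=B_{\varrho_n/4}(P)$ are disjoint, and $s_P\asymp\int_{B^P}(1+|z|)^{\gamma-N}dz$. Therefore
\[
\sum_{P:\ y\notin B^P}s_P|y-P|^{-2\gamma}\le CG\bigl((1+|\cdot|)^{\gamma-N}\bigr)(y)\le C(1+|y|)^{-\gamma}.
\]
For $y\in S$ this is the first inequality in \eqref{adm}. It also gives
\[
v^p\le C(1+|y|)^{\gamma-N}+C\sum_Ps_P(1+|y-P|)^{-N-2m},
\]
and so $G(v^p)\le Cv$.
\end{proof}

\end{document}
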